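# Undecidable Flag Equations for Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract:** The flag vector of a balanced simplicial $D$-polytope counts its faces according to their colour sets. We prove that for every fixed $D\ge 18$, no algorithm decides whether a given finite system of affine equations is satisfied by such a vector. This solves a problem of Nevo. A single equation forces a balanced polytope to be a free sum, so that products of flag numbers of the summands become linear data. Connected sums then turn exponentially many of these data into independent integer unknowns. We carry the method over to flag vectors of arbitrary convex polytopes. There, the non-negativity of the toric $g$-numbers allows us to force a join by five equations, and we obtain undecidability in every dimension $D\ge 29$. The bound known so far was $D\ge 177$.

### Table of Contents

Introduction

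0. Preliminaries
1. Product Systems
2. Balanced Polytopes
3. Integer Coordinates for Polytopes
4. Equations for Joins

References

## Introduction

The face numbers of *simplicial* polytopes are completely described by the $g$-theorem. Nevo [Ne₂] has deduced from it an algorithm that decides whether a finite system of affine equations in the face numbers has a solution among the simplicial polytopes of a given dimension. We call that task the *feasibility problem*.

For *arbitrary* polytopes, the natural invariant is the flag vector, which counts chains of faces with prescribed dimensions. In the same article, the feasibility problem for flag vectors of $D$-polytopes is shown to be undecidable for each $D\ge177$. Problem 6.1 there asks for the least dimension $D_0$ in which this happens; the bounds given are $4\le D_0\le177$.

A simplicial $D$-polytope is *balanced* if its vertices are coloured with $D$ colours in such a way that no edge is monochromatic. Its flag vector counts the faces with a prescribed set of colours. In [Ne₂, Problem 6.5], Nevo asks whether the feasibility problem for these vectors is undecidable in some fixed dimension, and he expects that it is. His equations do not apply to that situation, since they have no simplicial solution. In [Ne₃], he proves a hardness result for the decidable problem of recognizing a single such vector.

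In this article we answer the question: *for balanced polytopes, the feasibility problem is undecidable in every dimension $D\ge18$* (Theorem 2.1). We also show that *for arbitrary polytopes, it is undecidable in every dimension $D\ge29$* (Theorem 4.1). In particular, $D_0\le29$.

The first section isolates what has to be constructed, namely equations that force a certain matrix of flag forms to have rank one while leaving its integer factors free. The second section carries this out for balanced polytopes. The last two sections treat arbitrary polytopes. In the third, we find many flag forms that vanish on all joins and independently take all integer values (Proposition 3.3). In the fourth, we give five equations whose solutions are joins (Proposition 4.2).

The plan of the reduction is due to Nevo [Ne₂]. He duplicates unknowns in a universal quadratic system, writes products as convolutions, singles out a face by a top toric $g$-number, and uses joins as solutions. His unknowns are $g$-numbers of two simplicial polytopes, so their number is linear in $D$. We force *every* solution to split, and we admit non-simplicial factors in the uncoloured case. This makes exponentially many unknowns available.

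We do not determine the least dimension in either theorem. Nor do we decide the corresponding problem for ordinary $f$-vectors [Ne₂, Problem 6.4], or the problem of testing a single linear inequality [Ne₁, Problem 1.6].

## 0. Preliminaries

**0.A Polytopes and flag forms:** Let $Q$ be a convex $n$-polytope. For $S\subset\{0,\dots,n-1\}$, the flag number $f_S(Q)$ counts the chains of faces whose set of dimensions is $S$. A *flag form* is a rational linear combination of the $f_S$. Examples are the constant $1=f_\emptyset$, the number $v$ of vertices and the number $v^*$ of facets. Passing to the polar $Q^*$ permutes the flag numbers.

For a face $F$ of $Q$, the *quotient* $Q/F$ is a polytope with face lattice $[F,Q]$. Thus $Q/\emptyset=Q$ and $Q/Q=\emptyset$, and $Q/F$ is polar to a face of $Q^*$. If $L$ and $N$ are flag forms in dimensions $a$ and $b$, then Kalai's *convolution* [Kal]
$$(L*N)(P):=\sum_{\dim F=a}L(F)\,N(P/F)$$
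is a flag form in dimension $a+b+1$.

The *join* $A\vee B$ is the convex hull of copies of $A$ and $B$ in skew affine subspaces. Its faces are the joins $F\vee G$ of possibly empty faces of $A$ and $B$, and
$$(A\vee B)/(F\vee G)\cong (A/F)\vee(B/G).\tag{0.A.1}$$
A join is *proper* if both factors are non-empty. A flag form is *primitive* if it vanishes on all proper joins. We write $\operatorname{Pyr}Q$ and $\operatorname{Bip}Q$ for the pyramid and the bipyramid over $Q$, and $\Delta^n$ for the $n$-simplex.

Suppose that each of two $n$-polytopes $Q,Q'$, $n\ge2$, has a chosen simplex facet, and fix a bijection between the vertices of these facets. After a projective transformation, the two can be glued to a convex polytope $Q\#Q'$, their *connected sum* (see [RG]). Its proper faces are those of $Q$ and $Q'$, except that the two chosen facets are removed and their boundaries identified.

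**0.B The toric $g$-polynomial:** Following Stanley [St₂], we set $g(\emptyset,t):=1$. For an $n$-polytope $Q$, we put
$$h(Q,t):=\sum_{F\ne Q}g(F,t)\,(t-1)^{n-1-\dim F}$$
and let $g(Q,t)=\sum g_i(Q)t^i$ be the part of degree $\le n/2$ of $(1-t)h(Q,t)$. The $g_i$ are integer-valued flag forms. We use the following known facts.

1. One has $(1-t)h(Q,t)=g(Q,t)-t^{n+1}g(Q,t^{-1})$, see [St₂].
2. One has $g(A\vee B,t)=g(A,t)\,g(B,t)$, see [Kal].
3. For $n=2m$, one has $g_m(Q)=g_m(Q^*)$, see [St₃], [Br].
4. One has $g_i(Q)\ge0$ for every convex polytope. This is a consequence of Karu's Hard Lefschetz theorem [Kar] for the combinatorial intersection cohomology of [BBFK] and [BreLu].

For even $n\ge2$, we let $\gamma_n$ denote the flag form $g_{n/2}$ in dimension $n$. We call a polytope *marked* if its dimension $n$ is even and positive and $\gamma_n$ does not vanish on it. By (2) and a comparison of degrees, *a proper join is never marked*. In particular, pyramids and simplices are not marked. The free sum
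$$T_n:=\Delta^{n/2}\oplus\Delta^{n/2}$$
is simplicial with $h$-polynomial $(1+t+\dots+t^{n/2})^2$, so $\gamma_n(T_n)=1$.

**0.C The cd-index:** Let $V_n$ be the group of homogeneous integer polynomials of degree $n$ in non-commuting variables $\mathbf c$ and $\mathbf d$ of degrees $1$ and $2$. Its rank is the Fibonacci number $\varphi_n$, where $\varphi_0=\varphi_1=1$. The flag vector of an $n$-polytope $Q$ is encoded by its cd-index $\Psi(Q)\in V_n$. Flag forms on $n$-polytopes are precisely the rational linear functions of $\Psi$, see [BaKl].

Let $\partial$ be the derivation with $\partial\mathbf c=\mathbf d$ and $\partial\mathbf d=\mathbf{cd}$, and set $p(w):=w\mathbf c+\partial w$. Then
$$\Psi(\operatorname{Pyr}Q)=p(\Psi(Q)),\qquad \Psi(\operatorname{Bip}Q)=2p(\Psi(Q))-\Psi(Q)\,\mathbf c,\tag{0.C.1}$$
$$\Psi(Q\#Q')=\Psi(Q)+\Psi(Q')-\kappa_n,\qquad \kappa_n:=\Psi(\Delta^{n-1})\,\mathbf c.\tag{0.C.2}$$
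The pyramid formula is from [EhRe]. The other two follow by counting chains, since $\Psi(Q)\mathbf c$ is the index of the sphere formed by two copies of $Q$ glued along their boundary.

**0.D A universal quadratic system:** We use the system of Jones [Jo] in the form given by Mishchenko and Treier [MiTr] and reproduced in [Ne₂, Lemma 2.2 and Appendix A]. There are an undecidable set $\mathcal K\subset\mathbf Z_{>0}$ and integer polynomials $q_0,\dots,q_{49}$ of degree at most two in $62$ unknowns such that
$$n\in\mathcal K\iff \exists z\in\mathbf Z_{>0}^{62}:\quad q_0(z)=n,\quad q_1(z)=\dots=q_{49}(z)=0 .$$
Eighteen of these equations successively define eighteen unknowns as products of two unknowns that are either among the other $44$ or already defined. In the notation of [Ne₂], they are the $\Gamma_k$ with $k\in\{1,2,4,5,6,8,9,\dots,16,18,20,21,22\}$. It therefore suffices to require positivity of the other $44$ unknowns.

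By the three-square theorem, applied to $4z-3$, an integer $z$ is positive if and only if $z=1+r^2+s^2+u^2+u$ for some integers $r,s,u$. We add $44$ equations of that kind. This gives polynomials $q_0,\dots,q_{93}$ of degree at most two in $62+3\cdot44=194$ unknowns such that, for $n>0$,
$$n\in\mathcal K\iff \exists z\in\mathbf Z^{194}:\quad q_0(z)=n,\quad q_1(z)=\dots=q_{93}(z)=0.\tag{0.D.1}$$

## 1. Product Systems

In this section, $\mathcal C$ is any class of objects $P$, each with an integer vector $\operatorname{fl}(P)$ of fixed length. A *form* is a rational linear function of $\operatorname{fl}(P)$. An *affine system* prescribes rational values for finitely many forms.

**1.1 Definition:** *A **product system** for $\mathcal C$ consists of an affine system $\Sigma$ and forms $E_{ij}$, $0\le i,j\le194$, with the following properties.*

**(R) Rank one:** *For every solution $P\in\mathcal C$ of $\Sigma$, there are $x,y\in\mathbf Z^{194}$ such that $E_{ij}(P)=x_iy_j$ for all $i,j$, where $x_0:=y_0:=1$.*

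**(S) Surjectivity:** *Every pair $(x,y)$ arises in that way from a solution.*

**1.2 Proposition:** *If $\mathcal C$ admits a product system, then its feasibility problem is undecidable. More precisely, there are an integer matrix $M$ and integer vectors $b,e$ such that, for $n>0$, the system $M\operatorname{fl}(P)=b+ne$ has a solution in $\mathcal C$ if and only if $n\in\mathcal K$.*

*Proof:* Put $z_0:=1$ and write each polynomial $q_k$ of (0.D.1) as a linear combination of the monomials $z_iz_j$. Replacing $z_iz_j$ by $E_{ij}$ gives a form $\hat q_k$. We add to $\Sigma$ the equations
$$E_{i0}=E_{0i}\quad(1\le i\le194),\qquad \hat q_0=n,\qquad \hat q_1=\dots=\hat q_{93}=0,$$
and clear denominators. By (R), a solution yields $x=y$, and that vector solves (0.D.1). Conversely, if $z$ solves (0.D.1), then (S) applied to $(z,z)$ provides a solution. ∎

Condition (S) will come from connected sums, by means of the following observation.

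**1.3 Lemma:** *Let $V$ be a finitely generated abelian group, and let $M\subset V$ be a non-empty subset closed under addition. Assume that $V$ is generated by $M$ and $k$ further elements. Then for $0\le r\le\operatorname{rk}V-k-1$, there is a homomorphism $\pi\colon V\to\mathbf Z^r$ with $\pi(M)=\mathbf Z^r$.*

*Proof:* Choose $m_1,\dots,m_s\in M$, $s\ge1$, that generate $V$ together with $w_1,\dots,w_k$. The quotient of $V$ by the elements $w_1,\dots,w_k$ and $m_1+\dots+m_s$ has rank at least $r$, so it maps onto $\mathbf Z^r$. Let $\pi$ be the composite map. The elements $\pi(m_i)$ generate $\mathbf Z^r$ and have sum zero. Hence every vector is a combination of them with positive integer coefficients. ∎

## 2. Balanced Polytopes

Let $I$ be a finite non-empty set of colours. An *$I$-balanced polytope* is a simplicial $|I|$-polytope $P$ with a colouring of its vertices by $I$ such that the vertices of each facet have distinct colours. In this section only, $f_S(P)$ denotes the number of faces of the boundary complex with colour set $S\subset I$, and $\operatorname{fl}(P):=(f_S(P))_{S\subset I}$. A *balanced $D$-polytope* is one with colour set $\{1,\dots,D\}$.

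**2.1 Theorem (Undecidability for Balanced Polytopes):** *For every $D\ge18$, the class of balanced $D$-polytopes admits a product system. Hence no algorithm decides whether a given finite system of affine integer equations is satisfied by the flag vector of a balanced $D$-polytope.*

The proof rests on two lemmata. Let $A$ and $B$ be balanced polytopes with disjoint colour sets $I$ and $J$. Their free sum $A\oplus B$ is $(I\cup J)$-balanced. Its boundary complex is the simplicial join of those of $A$ and $B$, so
$$f_{S\cup T}(A\oplus B)=f_S(A)\,f_T(B)\qquad\text{for } S\subset I,\ T\subset J.\tag{2.1.1}$$
Such sums are recognized by the single form
$$h_I:=\sum_{S\subset I}(-1)^{|I\setminus S|}f_S .$$
A related splitting criterion for order complexes occurs in [MuNe].

**2.2 Lemma (Splitting):** *An $(I\cup J)$-balanced polytope $P$ satisfies $h_I(P)=1$ if and only if it has the coloured combinatorial type of a free sum $A\oplus B$, with $A$ being $I$-balanced and $B$ being $J$-balanced.*

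*Proof:* Let $K$ be the boundary complex of $P$. Let $K_I$ and $K_J$ be the subcomplexes induced on the vertices with colours in $I$ and in $J$. The number $h_I(P)$ is $(-1)^{|I|-1}$ times the reduced Euler characteristic of $K_I$. For a free sum, $K_I$ is a sphere of dimension $|I|-1$, so $h_I(P)=1$.

Conversely, assume $h_I(P)=1$. Colour-selected subcomplexes of balanced Cohen–Macaulay complexes are Cohen–Macaulay [St₁]. Hence the reduced rational homology of $K_I$ is concentrated in the top degree $|I|-1$, and the space of top-dimensional reduced cycles of $K_I$ has dimension one.

Let $\tau$ be a face with colour set $J$. Its link is a sphere of dimension $|I|-1$ contained in $K_I$, and the fundamental cycle of that sphere involves all of its facets. These cycles are all proportional. So all such faces $\tau$ have the same link $K'$.

Every facet of $K$ contains such a face $\tau$. Thus $K$ is the simplicial join of $K'=K_I$ and $K_J$. Each of the two complexes is the link of a facet of the other, so each is the boundary complex of a quotient of $P$. ∎

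**2.3 Lemma (Integer Coordinates):** *If $|I|\ge9$, there are forms $L_1,\dots,L_{194}$ such that the vectors $(L_1(A),\dots,L_{194}(A))$, for $I$-balanced polytopes $A$, make up exactly the set $\mathbf Z^{194}$.*

*Proof:* We form connected sums by gluing facets in the colour-preserving way, as in [KlNo]. Then
$$\operatorname{fl}(A\#A')=\operatorname{fl}(A)+\operatorname{fl}(A')-\kappa,$$
where $\kappa_I=2$ and $\kappa_S=1$ for $S\ne I$. So the set $M$ of all vectors $\operatorname{fl}(A)-\kappa$ is closed under addition. Let $V$ be the group generated by $M$ and $\kappa$.

We claim that $\operatorname{rk}V\ge2^{|I|-1}$; for spheres, compare [BiMa]. Encode a flag vector by the polynomial $\sum_S f_S\prod_{i\in S}y_i$, and put $e_i:=1+2y_i$. A segment of colour $i$ has the polynomial $e_i$. A square and a hexagon with colours $i,j$ have the polynomials
$$e_ie_j\qquad\text{and}\qquad 1+3y_i+3y_j+6y_iy_j=\tfrac12(3e_ie_j-1),$$
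and the constant $1$ is a linear combination of these two.

Now let $T\subset I$ have a complement of even size, and divide that complement into pairs. Take a segment for each colour in $T$ and a square or a hexagon for each pair. By (2.1.1), the product $\prod_{i\in T}e_i$ is a linear combination of the polynomials of the resulting free sums. These $2^{|I|-1}$ products are linearly independent, which proves the claim.

Since $2^8-2\ge194$, Lemma 1.3 with $k=1$ gives a homomorphism $\pi\colon V\to\mathbf Z^{194}$ that maps $M$, and hence also $M+\kappa$, onto $\mathbf Z^{194}$. Its components extend to the required forms. ∎

**Proof of Theorem 2.1:** Divide the colours into two sets $I$ and $J$, each with at least nine elements. Lemma 2.3 provides forms
$$L_i=\sum_{S\subset I}l_{iS}f_S\qquad\text{and}\qquad N_j=\sum_{T\subset J}n_{jT}f_T\qquad(1\le i,j\le194)$$
for these two colour sets. We add $L_0:=N_0:=f_\emptyset$. Let $\Sigma$ be the single equation $h_I=1$, and put
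$$E_{ij}:=\sum_{S\subset I,\ T\subset J}l_{iS}\,n_{jT}\,f_{S\cup T}.$$
By Lemma 2.2, the solutions of $\Sigma$ are, combinatorially, exactly the free sums $A\oplus B$. By (2.1.1), we have $E_{ij}(A\oplus B)=L_i(A)N_j(B)$. Conditions (R) and (S) now follow from Lemma 2.3, and Proposition 1.2 applies. ∎

**2.4 Corollary:** *For $D\ge18$, no computable function of a feasible affine system bounds the number of vertices of its smallest solution among the balanced $D$-polytopes.*

*Proof:* Polytopality of a finite complex is decidable by Tarski's theorem. A computable bound would therefore reduce feasibility to a finite search. ∎

**2.5 Remark:** i) The proof of Theorem 2.1 applies equally to balanced PL spheres and to balanced rational homology spheres. Both classes are Cohen–Macaulay and closed under links, joins and connected sums.

ii) For balanced polytopes, undecidability in any dimension $D$ implies undecidability in dimension $D+1$. Indeed, add the equation $h_{\{D+1\}}=1$ to a given system. By Lemma 2.2, the new solutions are the bipyramids over the old ones.

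## 3. Integer Coordinates for Polytopes

We return to arbitrary polytopes and to the notation of 0.A. Our aim is a substitute for Lemma 2.3. We now need control of the marked faces, and for one of the two factors we need primitive forms. The building blocks are iterated pyramids and bipyramids, as in the basis of Bayer and Billera [BaBi].

**3.1 Definition:** *A **standard polytope** is one constructed from a point by a sequence of steps, each of which is either $\operatorname{Pyr}$ or $\operatorname{Bip}\circ\operatorname{Pyr}$. It is **$k$-light** if the sequence does not begin with $k$ steps of the second kind.*

There are $\varphi_n$ sequences that end in dimension $n$. For $n\ge2k$, exactly $\varphi_{n-2k}$ of them fail to be $k$-light. The first part of the next lemma is a variant of the integral spanning theorem of [BER].

**3.2 Lemma:** *i) The cd-indices of the standard $n$-polytopes generate the group $V_n$.*

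*ii) A standard polytope of positive dimension has at least two simplex facets.*

*iii) If $W$ is $k$-light, then no face of $W$ of dimension at least $2k$, including $W$ itself, is marked.*

*Proof:* i) If a monomial $w$ ends in exactly $j$ letters $\mathbf c$, then every monomial of $\partial w$ ends in at most $j$ such letters. Since $w\mathbf c=p(w)-\partial w$, induction on $j$ gives
$$V_n=p(V_{n-1})+V_{n-2}\,\mathbf d .$$
By (0.C.1), a step of the second kind sends $u\in V_{n-2}$ to
$$p(pu)+\partial(pu)=p(pu)+u\mathbf d+(\partial u)\mathbf c+\partial\partial u=u\mathbf d+p(pu+\partial u).$$
So $V_n$ is the sum of the images of $V_{n-1}$ and $V_{n-2}$ under the two steps. The assertion follows by induction on $n$.

ii) This holds for a segment. Each simplex facet of $Q$ gives rise to a simplex facet of $\operatorname{Pyr}Q$ and of $\operatorname{Bip}Q$.

iii) Let $Q$ have dimension $n\ge1$. The proper faces of $\operatorname{Bip}Q$ are the proper faces of $Q$ and two pyramids over each of them. Pyramids do not change $g$, so $h(\operatorname{Bip}Q,t)=(1+t)h(Q,t)$. By 0.B(1), the polynomial $g(\operatorname{Bip}Q,t)$ is then a truncation of $(1+t)g(Q,t)$. Hence the degree of the $g$-polynomial of a standard polytope is at most the number of steps of the second kind. A marked standard polytope is thus built from such steps only.

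By induction along the construction, every non-empty face of $W$ is a point, a pyramid, or the result of an initial segment of the sequence. A marked face of dimension $2m$ therefore forces the sequence to begin with $m$ steps of the second kind. ∎

Let $J_n\subset V_n$ be the subgroup generated by the cd-indices of proper joins, and put
$$\rho_{n+1}:=\operatorname{rk}(V_n/J_n).$$

**3.3 Proposition (Integer Coordinates):** *Let $n\ge2k\ge4$, and let $Q_0$ be an $n$-polytope with a simplex facet. Let $\mathcal Q$ be the family of iterated connected sums $Q_0\#W_1\#\cdots\#W_s$ with $k$-light standard $n$-polytopes $W_i$.*

*i) For $Q\in\mathcal Q$, every marked proper face of dimension at least $2k$ is a face of $Q_0$. A flag form that vanishes on all $k$-light standard $n$-polytopes is constant on $\mathcal Q$.*

*ii) For $1\le r\le\varphi_n-\varphi_{n-2k}-2$, there are $r$ flag forms that are integer-valued on all $n$-polytopes and jointly map $\mathcal Q$ onto $\mathbf Z^r$.*

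*iii) For $1\le r\le\rho_{n+1}-\varphi_{n-2k}-2$, these forms can be chosen primitive.*

*Proof:* By Lemma 3.2(ii), a simplex facet remains after each gluing. So the $W_i$ can be chosen arbitrarily, and (0.C.2) gives
$$\Psi(Q)=\Psi(Q_0)+\sum_i\bigl(\Psi(W_i)-\kappa_n\bigr).\tag{3.3.1}$$

The first assertion of (i) follows from Lemma 3.2(iii). The second follows from (3.3.1), because
$$\kappa_n=2\Psi(\Delta^n)-\Psi(\operatorname{Bip}\Delta^{n-1})$$
and both polytopes on the right are $k$-light.

Let $M$ be the set of non-empty sums of elements $\Psi(W)-\kappa_n$ with $W$ being $k$-light. By Lemma 3.2(i), the group $V_n$ is generated by $M$, the element $\kappa_n$, and the indices of the $\varphi_{n-2k}$ remaining standard polytopes. Lemma 1.3 gives a homomorphism $\pi\colon V_n\to\mathbf Z^r$ with $\pi(M)=\mathbf Z^r$. By (3.3.1), the components of $\pi\circ\Psi$ satisfy (ii). For (iii), apply the same argument to $V_n/J_n$ and the image of $M$ in that group. ∎

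It remains to see that there are enough primitive forms. The algebra structure used for that purpose is known; see [Eh] and [BuEr].

**3.4 Lemma:** *One has $\rho_{17}=210$, and $\rho_n>300$ for $n\ge18$.*

*Proof:* Let $R$ be the graded vector space with $R_0=\mathbf Q$ and $R_{n+1}=V_n\otimes\mathbf Q$. It is spanned by the classes $[Q]$ of polytopes, the empty polytope having degree $0$. Ehrenborg's quasi-symmetric function [Eh] encodes the flag vector. It identifies $R$ with a Hopf subalgebra of the algebra of quasi-symmetric functions, with product $[A][B]=[A\vee B]$ and coproduct $[Q]\mapsto\sum_F[F]\otimes[Q/F]$.

A connected graded Hopf algebra over $\mathbf Q$ with commutative multiplication is a polynomial algebra [MiMo]. By definition, $\rho_n$ is the number of its generators of degree $n$. Hence
$$\prod_{n\ge1}(1-t^n)^{-\rho_n}=1+\sum_{n\ge0}\varphi_nt^{n+1}=\frac{1-t^2}{1-t-t^2}.$$
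Logarithmic differentiation gives
$$\sum_{e\mid n}e\rho_e=\lambda_n-1-(-1)^n,$$
where $\lambda_1=1,\ \lambda_2=3,\ \lambda_3=4,\dots$ are the Lucas numbers. In particular, $17\rho_{17}=\lambda_{17}-1=3570$.

Now let $n\ge18$. We have $e\rho_e\le\lambda_e$ and $\lambda_1+\dots+\lambda_m=\lambda_{m+2}-3$. Moreover, $\lambda_{j+1}\ge\frac32\lambda_j$ for $j\ge3$. It follows that
$$n\rho_n>\lambda_n-\lambda_{\lfloor n/2\rfloor+2}\ge\lambda_n-\lambda_{n-7}\ge\tfrac{16}{17}\lambda_n .$$
Finally, $\lambda_n/n\ge\lambda_{18}/18=321$. ∎

## 4. Equations for Joins

**4.1 Theorem (Undecidability for Arbitrary Polytopes):** *For every $D\ge29$, the class of convex $D$-polytopes admits a product system. Hence the feasibility problem for their flag vectors is undecidable.*

Before giving the proof, we set up the equations. Write
$$D=a+b+1\qquad\text{with } a \text{ even and } 2\le b-a\le5 .$$
Then $a\ge12$ and $b\ge16$. For $D=29,30,31,32$, the pairs $(a,b)$ are $(12,16)$, $(12,17)$, $(14,16)$, $(14,17)$. In dimension $b$, we consider the flag form
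$$\nu:=\begin{cases}\gamma_b&\text{if $b$ is even,}\\ \gamma_{b-7}*\gamma_6&\text{if $b$ is odd.}\end{cases}$$
By 0.B(4), the values of $\gamma_a$ and of $\nu$ are non-negative integers. Let $\Sigma$ be the following system, in which each convolution is a sum over the $a$-faces:
$$\gamma_a*1=1,\qquad 1*\nu=1,\qquad \gamma_a*\nu=1,\tag{4.1.1}$$
$$v=v*\nu+\gamma_a*v,\qquad v^*=v^**\nu+\gamma_a*v^*.\tag{4.1.2}$$
The first line singles out a face in the manner of [Ne₂, Lemma 3.1]. The second line makes that face split off.

**4.2 Proposition (Splitting):** *i) Every solution of $\Sigma$ is a join $P=A\vee B$ with $\dim A=a$ and $\dim B=b$. For a flag form $L$ in dimension $a$ and a primitive flag form $N$ in dimension $b$, it satisfies*
$$(L*\nu)(P)=L(A)\qquad\text{and}\qquad (L*N)(P)=L(A)\,N(B).$$

*ii) Conversely, the join of an $a$-polytope $A$ and a $b$-polytope $B$ is a solution if the following two conditions hold.*

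**(A)** *One has $\gamma_a(A)=1$, and no quotient $A/F$ with $6\le\dim A/F<a$ is marked.*

**(B)** *One has $\nu(B)=1$, and no $a$-face of $B$ is marked.*

*Proof:* We begin with an observation on the $a$-faces of any such join. Let $F=F_A\vee F_B$ be an $a$-face of $A\vee B$ other than $A$. Then $F_A\ne A$, and also $F_B\ne B$ because $a<b$. By (0.A.1),
$$(A\vee B)/F\cong(A/F_A)\vee(B/F_B)\quad\text{is a proper join.}\tag{4.2.1}$$

i) All summands in (4.1.1) are non-negative integers. So there is exactly one $a$-face $F$ with $\gamma_a(F)\ne0$, and exactly one with $\nu(P/F)\ne0$, and both values equal $1$. By the third equation, the two faces coincide; call this face $A$. This gives the formula for $L*\nu$. The equations (4.1.2) now read
$$v(P)=v(A)+v(P/A),\qquad v^*(P)=v^*(A)+v^*(P/A).$$
By Lemma 4.3 below, $P=A\vee B$ with $B\cong P/A$. If $N$ is primitive, then (4.2.1) shows that only the face $A$ contributes to $L*N$.

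ii) Put $P:=A\vee B$. We show that every $a$-face $F\ne A$ satisfies $\gamma_a(F)=0$ and $\nu(P/F)=0$. All five equations then follow, since $v$ and $v^*$ are additive under joins.

The face $F$ is a proper join or an $a$-face of $B$, so $\gamma_a(F)=0$. By (4.2.1), we have $P/F\cong X\vee Y$ with $X=A/F_A$ and $Y=B/F_B$ both non-empty. For even $b$, this already gives $\nu(P/F)=0$.

For odd $b$, a non-zero summand of $\nu(X\vee Y)$ requires a marked $(b-7)$-face $G$ with a marked $6$-dimensional quotient. Since $G$ is not a proper join, it lies in $X$ or in $Y$. Since its quotient is not a proper join, it equals $X$ or $Y$. In either case, $X$ is marked and has dimension $b-7$ or $6$. As $6\le b-7<a$, this contradicts (A). ∎

**Proof of Theorem 4.1:** We construct one family of polytopes satisfying (A) and one satisfying (B).

*The first factor.* Apply Proposition 3.3 with $n=a$, $k=3$ and $Q_0=T_a$. By Lemma 3.2(iii) and Proposition 3.3(i), each $Q\in\mathcal Q$ has $\gamma_a(Q)=1$ and no marked proper face of dimension at least $6$. By 0.B(3), its polar $A:=Q^*$ satisfies (A). Moreover,
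$$\varphi_a-\varphi_{a-6}-2\ge233-13-2\ge194 .$$
We compose the forms of Proposition 3.3(ii) with polarity. This gives integer-valued flag forms $L_1,\dots,L_{194}$ in dimension $a$ that map the polytopes satisfying (A) onto $\mathbf Z^{194}$.

*The second factor.* For even $b$, we take $k:=a/2$ and $Q_0:=T_b$.

For odd $b$, we take $k:=(b-7)/2\ge5$ and start from the join $T_{b-7}\vee T_6$. Its only marked faces are its two factors. Let $\sigma$ be a facet of $T_{b-7}$. We obtain $Q_0$ by adding a new vertex just beyond the facet $\sigma\vee T_6$. The new proper faces are that vertex and pyramids, so none of them is marked. Among them are the pyramids over $\sigma\vee\tau$ for the facets $\tau$ of $T_6$, and these are simplex facets. The facet $\sigma\vee T_6$ does not contain $T_{b-7}$, so the quotient by $T_{b-7}$ is still $T_6$. Hence $\nu(Q_0)=1$.

In both cases, $Q_0$ satisfies (B) and $2k\le a$. By Lemma 3.2(iii), the form $\nu$ vanishes on the $k$-light standard $b$-polytopes. By Proposition 3.3(i), all members of the associated family $\mathcal Q$ satisfy (B). Since $b-2k\in\{2,4,7\}$, Lemma 3.4 gives
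$$\rho_{b+1}-\varphi_{b-2k}-2\ \ge\ \begin{cases}210-5-2&\text{for } b=16,\\ 300-21-2&\text{for } b\ge17.\end{cases}$$
Both numbers exceed $194$. So Proposition 3.3(iii) provides primitive integer-valued flag forms $N_1,\dots,N_{194}$ in dimension $b$ that map the polytopes satisfying (B) onto $\mathbf Z^{194}$.

*The product system.* Put $L_0:=1$, $N_0:=\nu$ and $E_{ij}:=L_i*N_j$. Proposition 4.2(i) gives (R), with $x_i=L_i(A)$ and $y_j=N_j(B)$. Proposition 4.2(ii) and the choice of the forms give (S). Undecidability follows from Proposition 1.2. ∎

We finally supply the criterion for joins that was used in Proposition 4.2. The vertex count alone would not suffice, as a vertex of a neighbourly $4$-polytope shows.

**4.3 Lemma:** *Let $F$ be a face of a polytope $P$ such that $F$ and $P/F$ have positive dimension. If*
$$v(P)=v(F)+v(P/F)\qquad\text{and}\qquad v^*(P)=v^*(F)+v^*(P/F),$$
*then $P$ is the join of $F$ and a polytope isomorphic to $P/F$.*

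*Proof:* There are $v(P/F)$ faces that cover $F$ in the face lattice. Each has a vertex outside $F$, and any two of them meet in $F$. By the first equation, each has exactly one such vertex, and every vertex outside $F$ occurs. So for every vertex $w\notin F$, the pyramid $F\vee w$ is a face of $P$.

Each facet $R$ of $F$ lies in some facet of $P$ that does not contain $F$, and any such facet meets $F$ exactly in $R$. There are $v^*(P/F)$ facets containing $F$. By the second equation, there is thus a unique facet $H_R$ of $P$ that contains $R$ but not $F$.

For a vertex $w\notin F$, the pyramid $R\vee w$ is a face of $F\vee w$, hence of $P$, and it does not contain $F$. So it lies in a facet of $P$ not containing $F$, and that facet must be $H_R$. Hence every vertex outside $F$ lies in every $H_R$.

Now pass to the cone over $P$. Let $U$ be the linear span of $F$, and let $U'$ be the span of the remaining vertices. The linear functionals defining the facets $H_R$ all vanish on $U'$. Their restrictions to $U$ define all the facets of the pointed cone over $F$, so their only common zero in $U$ is the origin. Therefore $U\cap U'=0$. This says that $P$ is the join of $F$ and the convex hull of the remaining vertices, and by (0.A.1) the latter is isomorphic to $P/F$. ∎

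## References

[BaBi] M. Bayer, L. Billera: *Generalized Dehn–Sommerville relations for polytopes, spheres and Eulerian partially ordered sets*, Invent. Math. **79** (1985), 143–157.

[BaKl] M. Bayer, A. Klapper: *A new index for polytopes*, Discrete Comput. Geom. **6** (1991), 33–47.

[BBFK] G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup: *Combinatorial intersection cohomology for fans*, Tôhoku Math. J. **54** (2002), 1–41.

[BER] L. Billera, R. Ehrenborg, M. Readdy: *The cd-index of zonotopes and arrangements*, in: *Mathematical Essays in Honor of Gian-Carlo Rota*, Birkhäuser, Boston, 1998, 23–40.

[BiMa] L. Billera, K. Magurn: *Balanced subdivision and enumeration in balanced spheres*, Discrete Comput. Geom. **2** (1987), 297–317.

[Br] T. Braden: *Remarks on the combinatorial intersection cohomology of fans*, Pure Appl. Math. Q. **2** (2006), 1149–1186.

[BreLu] P. Bressler, V. Lunts: *Intersection cohomology on nonrational polytopes*, Compositio Math. **135** (2003), 245–278.

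[BuEr] V. Buchstaber, N. Erokhovets: *Polytopes, Fibonacci numbers, Hopf algebras, and quasi-symmetric functions*, Russian Math. Surveys **66** (2011), 271–367.

[Eh] R. Ehrenborg: *On posets and Hopf algebras*, Adv. Math. **119** (1996), 1–25.

[EhRe] R. Ehrenborg, M. Readdy: *Coproducts and the cd-index*, J. Algebraic Combin. **8** (1998), 273–299.

[Jo] J. P. Jones: *Universal Diophantine equation*, J. Symbolic Logic **47** (1982), 549–571.

[Kal] G. Kalai: *A new basis of polytopes*, J. Combin. Theory Ser. A **49** (1988), 191–209.

[Kar] K. Karu: *Hard Lefschetz theorem for nonrational polytopes*, Invent. Math. **157** (2004), 419–447.

[KlNo] S. Klee, I. Novik: *Lower bound theorems and a generalized lower bound conjecture for balanced simplicial complexes*, Mathematika **62** (2016), 441–477.

[MiMo] J. Milnor, J. Moore: *On the structure of Hopf algebras*, Ann. of Math. **81** (1965), 211–264.

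[MiTr] A. Mishchenko, A. Treier: *Universal input of knapsack problem for groups*, J. Phys. Conf. Ser. **1050** (2018), 012054.

[MuNe] S. Murai, E. Nevo: *The flag f-vectors of Gorenstein\* order complexes of dimension 3*, Proc. Amer. Math. Soc. **142** (2014), 1527–1538.

[Ne₁] E. Nevo: *Complexity yardsticks for f-vectors of polytopes and spheres*, Discrete Comput. Geom. **64** (2020), 347–354.

[Ne₂] E. Nevo: *Finite affine systems for flag vectors of polytopes*, e-print arXiv:2612.21555, 2026.

[Ne₃] E. Nevo: *Hardness of deciding flag f-vectors of balanced polytopes*, e-print arXiv:2612.21494, 2026.

[RG] J. Richter-Gebert: *Realization Spaces of Polytopes*, Lecture Notes in Math. vol. **1643**, Springer-Verlag, Berlin, 1996.

[St₁] R. Stanley: *Balanced Cohen–Macaulay complexes*, Trans. Amer. Math. Soc. **249** (1979), 139–157.

[St₂] R. Stanley: *Generalized h-vectors, intersection cohomology of toric varieties, and related results*, Adv. Stud. Pure Math. **11** (1987), 187–213.

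[St₃] R. Stanley: *Subdivisions and local h-vectors*, J. Amer. Math. Soc. **5** (1992), 805–851.
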